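# Spectral correlations of all orders in Anderson insulating wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the connected $n$-level correlation functions of a long disordered wire for every $n$, any number of channels $N$, and all three Wigner-Dyson classes. They are generated by one Wiener-Hopf equation for a differential operator of order $N$ in the energy, and each follows from it by finitely many residues. For thick wires, $n=2$ reproduces the known form factors and $n=3$ gives new expressions in Bessel functions. The derivation identifies the averaged transfer matrix at arbitrarily many energies with a Gaudin magnet.

*Introduction:—*The levels of a wire much longer than its localization length $\xi$ are almost Poissonian. Only states sharing a localization volume are correlated, so every cumulant of the density of states grows linearly with the length $L$. The energy dependence of these cumulants records the passage from diffusion to localization. The second one also governs the forward scattering peak in cold atom quenches [1].

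The two-level function was studied for chains in Ref. [2] and numerically for thick wires in Ref. [3]. It was then solved in the unitary class [4]. Marinho and Micklitz [5] solved it in all three classes, using the $\sigma$-model zero modes of Ref. [6]. These solutions rest on radial equations containing a single energy difference.

Higher cumulants have been treated perturbatively in the metal [7]. For one channel they follow from a mapping to a mean-field log-gas, developed for the Ablowitz-Ladik lattice [8]. Recent work on multichannel white-noise operators gives the mean density of states and the Lyapunov exponents, and in the unitary class the statistics of the number of levels below one energy [9]. To our knowledge, no correlation function of three or more levels has been obtained in a localized multichannel wire.

Here we obtain all of them. The tools we borrow are the Gaudin model [10], the description of its spectrum by differential operators [11,12], and the Wronskians of their quasi-exponential solutions [13].

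*Model:—*The wire has $N$ right-moving and $N$ left-moving channels of unit velocity. Its transfer matrix at complex energy $z$ obeys

$$\partial_x\mathcal M=(iz\sigma_3+V)\mathcal M,\qquad V=\begin{pmatrix}0&v\\ v^\dagger&0\end{pmatrix},\qquad \mathcal M(0)=1. \tag{1}$$

Here $v$ is complex Gaussian white noise in the Stratonovich sense, with $\langle vv\rangle=0$ and

$$\langle v_{ab}(x)v^*_{cd}(x')\rangle=\kappa^{-1}(\delta_{ac}\delta_{bd}+m\,\delta_{ad}\delta_{bc})\,\delta(x-x'). \tag{2}$$

The unitary, orthogonal and symplectic classes have $m=0,1,-1$, and in the last we take $N\ge3$. This is the Dirac form of the DMPK wire, whose thick limit $N\to\infty$ corresponds to the $\sigma$-model [14]. The diffusion constant is then $\kappa/2N$. In the conventions of Ref. [5], $\xi=\kappa/2$ and

$$a\equiv2N\kappa=4/\Delta_\xi .$$

Let $X(z)=\ln\det\mathcal M_{22}(L)$ for $\operatorname{Im}z>0$, and $X(z)=\ln\det\mathcal M_{11}(L)$ for $\operatorname{Im}z<0$. The Friedel sum rule gives the density of states

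$$\nu(E)=\frac1{2\pi i}\,\partial_E\,[X(E-i0)-X(E+i0)],$$

with mean $NL/\pi$. Kramers partners are counted separately. With $\Theta(t)=\int dE\,\nu(E)e^{-iEt}$, define the form factors by

$$\lim_{L\to\infty}L^{-1}\langle\Theta(t_1)\cdots\Theta(t_n)\rangle_c=2N\,\delta(t_1+\dots+t_n)\,S_n(t_1,\dots,t_n). \tag{3}$$

The $n$-level correlation functions are their Fourier transforms. Poisson levels have $S_n=1$, or $2^{n-1}$ if doubly degenerate.

*Wiener-Hopf equation:—*We state the solution first and derive it after its applications. Reweight the disorder by $\exp(-\int dE\,f\nu)$, and let $\nu_f(E)$ be the resulting mean density of states per unit length. Its Taylor coefficients in $f$ are the cumulants of $\nu$.

Set $p=-i\partial_E$, with transpose $p^{\mathsf t}=-p$. Consider differential operators

$$B_\pm=p^N+b_\pm(E)\,p^{N-1}+\cdots$$

that equal $(p\mp\kappa)^N$ at $f=0$. The corrections to $B_+$ are analytic in the upper half-plane, and those to $B_-$ in the lower. They are fixed by

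$$\boxed{B_+^{\mathsf t}\,G\,B_+=B_-^{\mathsf t}\,G\,B_-,\qquad G=e^{sf}p^me^{sf},} \tag{4}$$

where $s=1/2$ for $m=0$ and $s=1$ otherwise. Then, to every order in $f$ and for any disorder strength,

$$\boxed{\nu_f(E)=\frac1{2\pi}\,\partial_\kappa\,[b_-(E)-b_+(E)].} \tag{5}$$

For $N=1$, $m=0$, Eq. (4) reads $p\,[f+\ln(b_--b_+)]=b_++b_-$. This is the continuum form of the log-gas equation of Ref. [8].

*Correlations from residues:—*Take $f=\sum_{j<n}\varepsilon_je^{it_jE}$. For $I\subset\{1,\dots,n-1\}$ write $t_I=\sum_{j\in I}t_j$, and assume that no nonempty sum vanishes. Define

$$\Pi(k)=\Big(\frac{k+\kappa}{k-\kappa}\Big)^N,\qquad e_t(k)=\frac{\Pi(k)}{\Pi(k+t)} .$$

Let $G_M(k)=1$ for $m=0$, and $G_M(k)=\sum_{M'\subset M}(k+t_{M'})^m$ for $m=\pm1$.

We build functions $Y^\pm_I(k)$ recursively, starting from $Y_\emptyset^\pm=1$. We set $Y^\pm_I=0$ if $\pm t_I<0$, and $Y^-_I(k;t)=Y^+_I(-k;-t)$. For $t_I>0$,

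$$\Gamma_I^\pm(k)=\sum_{\substack{J\sqcup M\sqcup K=I\\ J\ne I,\ K\neq I}}Y^\pm_J(-k-t_I)\,G_M(k+t_K)\,Y^\pm_K(k), \tag{6}$$

$$Y_I^+(k)=\oint\frac{e_{t_I}(k')\,\Gamma_I^-(k')-\Gamma_I^+(k')}{(k'+t_I)^m\,(k-k')} . \tag{7}$$

Throughout, $\oint$ includes the measure $dk/2\pi i$ of its integration variable and, unless stated otherwise, encircles only $\kappa$. For $I=\{1,\dots,n-1\}$ and $t_I>0$, the form factor is

$$S_n=(-1)^n\,\partial_a\oint Y_I^+(k), \tag{8}$$

and $S_n$ is even under reversal of all times.

At finite $N$, every $S_n$ is therefore piecewise rational. The thick limit at fixed $a$ exists and amounts to the replacement

$$\Pi(k)\to e^{a/k},$$

with contours around the origin. In the symplectic class one subtracts the residue of the simple pole at $k=0$, evaluated with $\Pi(0)=(-1)^N$. The parity of the channel number enters in this way.

*Two and three levels:—*For $n=2$ and $t>0$, $S_2=\partial_a\oint R_t$, where

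$$R_t=e_t\times\Big\{1,\ \frac{2k+t}{k+t},\ \frac{2k+t}{k}\Big\}\quad\text{for } m=0,\,1,\,-1 .$$

In thick wires, with $c_t=2a/t=8/t\Delta_\xi$, this gives

$$S_2^{\rm U}=e^{-c_t}I_0(c_t),\qquad S_2^{\rm O}=e^{-c_t}[I_0(c_t)+I_1(c_t)],\qquad S_2^{\rm Sp\pm}=S_2^{\rm O}\pm e^{-c_t/2}, \tag{9}$$

with $\pm$ for even or odd $N$. These are the results of Ref. [5], including the time scale. The symplectic one is doubled by Kramers degeneracy.

For $n=3$, symmetry lets us take $t_1,t_2>0$ and $t_3=-T$, where $T=t_1+t_2$. Put $c_j=2a/|t_j|$ and $c=c_1+c_2$, and define

$$I_{ij}=I_i(c_1\rho)\,I_j(c_2\rho),\qquad \mathcal J[F]=c\int_1^\infty\rho\,d\rho\;e^{-c(1+\rho^2)/2}F(\rho).$$

The three-level form factors of thick wires are

$$S_3^{\rm U}=2\mathcal J[I_{00}]-S_2^{\rm U}(T), \tag{10}$$

$$S_3^{\rm O}=\mathcal J\big[2I_{00}+2I_{11}+(\rho+\rho^{-1})(I_{01}+I_{10})\big]-2S_2^{\rm O}(T). \tag{11}$$

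The symplectic result is Eq. (S9) below.

At long times, with $\epsilon=a\sum_{j=1}^3|t_j|^{-1}$ and errors $O(\epsilon^2)$,

$$S_3^{\rm U}\simeq1-2\epsilon,\qquad S_3^{\rm O}\simeq1-\epsilon,\qquad S_3^{\rm Sp+}\simeq4(1-\epsilon),\qquad S_3^{\rm Sp-}\simeq0 .$$

These are symmetric in all three times. This is a nontrivial check, because the recursion singles out $t_3$.

At short times, the large-argument expansion of the Bessel functions gives

$$S_3^{\rm U}\simeq-\frac{T\sqrt{t_1t_2}}{32\pi a^2},\qquad S_3^{\rm O}\simeq\frac{t_1t_2}{4\sqrt{\pi a^3T}} .$$

Unlike $S_2$, the three-level function distinguishes the two classes by both sign and exponent already in the diffusive regime. In the unitary class it changes sign as localization sets in.

*Gaudin magnet:—*To derive Eqs. (4) and (5), choose $f=-\sum_jq_j\ln(E-z_j)$ with distinct nonreal $z_j$. The weight is then $\prod_je^{q_jX(z_j)}$. Call $z_j$ retarded if $\operatorname{Im}z_j>0$ and advanced otherwise. Let

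$$\Lambda=\lim_{L\to\infty}L^{-1}\ln\Big\langle\prod_je^{q_jX(z_j)}\Big\rangle .$$

Its terms multilinear in the $q_j$ are the joint cumulants of the $X(z_j)$ per unit length. Equation (5) follows, by taking boundary values, from

$$\partial\Lambda/\partial z_j=iq_j\,\partial_\kappa b_\pm(z_j),\qquad \pm=\operatorname{sgn}\operatorname{Im}z_j. \tag{12}$$

First let the $q_j$ be positive integers. The generator in Eq. (1) lies in $\mathfrak{sl}_{2N}$, $\mathfrak{sp}_{2N}$ or $\mathfrak{so}_{2N}$. The factor $e^{q_jX(z_j)}$ is the diagonal element of $\mathcal M(z_j)$ on an extremal vector $\Omega_j\in(\wedge^N\mathbb C^{2N})^{\otimes q_j}$. This vector generates an irreducible representation, in which it is the only state with $\sigma_3=\mp Nq_j$.

Let $\mathcal C$ be the Casimir tensor for the form $\operatorname{tr}AB$ when $m=0$, and $\frac12\operatorname{tr}AB$ otherwise. Equation (2) states that the covariance of $V$ is $\kappa^{-1}\mathcal C_\perp$, where $\mathcal C_\perp$ is the part of $\mathcal C$ built from block-off-diagonal generators. Hence the averaged weight is $\langle\Omega|e^{L\mathcal H}|\Omega\rangle$, with $\Omega=\otimes_j\Omega_j$ and

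$$\mathcal H=i\sum_jz_j\sigma_3^{(j)}+\frac1{2\kappa}\sum_{j,l}(\mathcal C_\perp)_{jl}.$$

The total Casimir of the block-diagonal subalgebra commutes with $\mathcal H$, so it is constant in the sector of $\Omega$. In that sector

$$\kappa\mathcal H=\sum_jz_jH_j+\text{const},\qquad H_j=i\kappa\sigma_3^{(j)}+\sum_{l\ne j}\frac{\mathcal C_{jl}}{z_j-z_l}. \tag{13}$$

The $H_j$ are the commuting Gaudin Hamiltonians.

For small $\hbar\equiv1/\kappa$, the state $\Omega$ continues to a simple eigenvalue of $\mathcal H$ with largest real part, which is $\Lambda$. Its eigenvector also diagonalizes each $H_j$, with eigenvalue $h_j$. Since $\partial_{z_j}\mathcal H=\partial_\kappa H_j$, the Hellmann-Feynman theorem gives

$$\partial\Lambda/\partial z_j=\partial_\kappa h_j .$$

Section II of the Supplemental Material shows that, to all orders in $\hbar$,

$$h_j=iq_jb_\pm(z_j)+\text{terms independent of }\kappa, \tag{14}$$

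where $B_\pm$ solve Eq. (4). Each order of Eq. (12) is polynomial in the $q_j$, so the identity extends from positive integers to all $q_j$. Section III shows that the multilinear terms on both sides are the Borel sums of this common series. This establishes Eq. (12) at any disorder strength.

*Summary:—*One Wiener-Hopf equation generates all spectral correlation functions of Anderson insulating wires, for any channel number and in each Wigner-Dyson class. The known two-level functions are its linearization, and Eqs. (10), (11) and (S9) are its next order. The results give the term of each cumulant that is linear in $L$. We have not treated finite $L/\xi$ or the convergence of the expansion in $f$.

---

## Supplemental Material

### I. Solution order by order

*Existence and uniqueness:—*The coefficient of $\prod_{j\in I}\varepsilon_j$ in $B_\pm$ is $e^{it_IE}\delta(p)$, where $\delta$ is a polynomial of degree less than $N$. Analyticity allows it only for $\pm t_I>0$. Take $T=t_I>0$; the other sign follows by reflection. The unknown enters the symbol of Eq. (4) through

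$$(-1)^N(k+T+\kappa)^N(k+T)^m\,\delta(k)+k^m(k-\kappa)^N\,\delta(-k-T). \tag{S1}$$

Suppose this vanishes and $T\ne-\kappa,-2\kappa$. Then $(k-\kappa)^N$ divides $\delta$, so $\delta=0$.

The two sides of Eq. (4) have equal leading terms and parity $(-1)^m$ under transposition. Their difference therefore has $N$ free coefficients. For $m=-1$, one of these comes from the nonlocal term $\varphi p^{-1}\varphi$, with $\varphi=B^{\mathsf t}(e^f)$, and gives the condition $\varphi_+=(-1)^N\varphi_-$.

Each order is thus an invertible $N\times N$ linear system. By Cramer's rule, for fixed signs of the $t_J$, the solution is a polynomial divided by powers of $\kappa$, $\kappa+|t_J|$ and $2\kappa+|t_J|$. After division by $e^{2sf}$, Eq. (4) contains only derivatives of $f$. The numerator is therefore divisible by $\prod_{j\in I}t_j$.

*Recursion:—*Write $B_\pm=Y^\pm(p\mp\kappa)^N$. Equation (4) becomes

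$$\Pi(p)\,(Y^+)^{\mathsf t}GY^+=(Y^-)^{\mathsf t}GY^-\,\Pi(p),$$

and its $I$ component is

$$(k+T)^mY_I^+(k)+k^mY_I^+(-k-T)+\Gamma_I^+(k)=e_T(k)\,\Gamma_I^-(k).$$

The function $Y_I^+$ vanishes at infinity and has its only pole at $\kappa$. Dividing by $(k+T)^m$ and taking the principal part there gives Eq. (7).

The residue of $Y_I^+$ is the $I$ component of $b_+$. By Eq. (3), the $I$ component of $\nu_f$ is $(-1)^{n-1}(N/\pi)S_n$. Equation (5) then gives Eq. (8).

*Thick limit:—*Let $\kappa=a/2N\to0$, and enlarge the contour to a fixed circle of radius less than $\frac12\min|t_J|$. It crosses $k=-\kappa$, where the zero of $\Pi$ cancels the pole of $Y^-$. For $m=-1$ it also crosses $k=0$. The residue there involves only $Y_J^\pm(-T)$, $\Pi(T)$ and $\Pi(0)=(-1)^N$.

Away from the origin, $\Pi\to e^{a/k}$ locally uniformly in $k$ and in complex $a$. By induction, the $Y_I^\pm$ and their $a$-derivatives converge. For $m=-1$ they do so along even and odd $N$ separately.

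### II. Factorization of the Gaudin operator

Let $w=\prod_j(z-z_j)^{q_j}$ with positive integers $q_j$, and now $p=-i\partial_z$. We use the following theorem [11], in its scalar form [12].

The $H_j$ belong to a commuting family of operators. These are the invariant polynomials of the Lax matrix $i\kappa\sigma_3+\sum_jJ^{(j)}/(z-z_j)$, up to corrections whose degree in $\kappa$ is lower by at least two. Here $J^{(j)}$ is the matrix of generators at site $j$. The eigenvalues on a joint eigenvector form a monic operator $\mathcal D$ of order $2N+m$ with three properties.

- **(a)** For $m=0$, $\mathcal D$ is a differential operator without a $p^{2N-1}$ term. For $m=1$ it is a skew differential operator. For $m=-1$ it is a skew differential operator plus $(-1)^N\varphi p^{-1}\varphi$. All coefficients are rational with poles only at the $z_j$, and $\mathcal D\to p^m(p^2-\kappa^2)^N$ at infinity.
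- **(b)** The coefficient of $p^{2N+m-2}$ has residue $2sh_j$ at $z_j$.
- **(c)** Each $z_j$ is a regular singularity without logarithms. Its exponents differ by integers, and the lowest is $-sq_j$. Thus $w^sy$ is entire whenever $\mathcal Dy=0$ or $\mathcal D^{\mathsf t}y=0$.

For $m=-1$, the equation $\mathcal Dy=0$ means the differential equation $\varphi p\varphi^{-1}\mathcal Dy=0$. The theorem is usually stated for a regular twist, which $i\kappa\sigma_3$ is not. Our eigenvalue is simple, however, so it is a limit of eigenvalues at regular twists. Properties (a)–(c) pass to the limit.

*Formal factors:—*The gradient of any invariant polynomial at $\sigma_3$ is proportional to $\sigma_3$. To first order in $\hbar$, therefore, only the $\sigma_3^{(j)}$ enter, and they take their values on $\Omega$. With $P=\hbar p$,

$$\hbar^{2N+m}\mathcal D=P^m\big[P^2-(1+\hbar\mu)^2\big]^N+O(\hbar^2),\qquad \mu=is\sum_j\frac{\pm q_j}{z-z_j}. \tag{S2}$$

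There is a unique factorization $\mathcal D=\hat Ap^m\hat B$ in powers of $\hbar$ with $\hbar^N\hat B=(P-1)^N+O(\hbar)$. Here $\hat A$ is monic of order $N$. It is unconstrained for $m=0$ and equals $(-1)^N\hat B^{\mathsf t}$ otherwise. Indeed, each order is Bézout's identity for $(P\pm1)^N$ if $m=0$, and the system (S1) with $T=0$ if $m=\pm1$.

Set $B_+=w^s\hat Bw^{-s}$ and $A_+=w^{-s}\hat Aw^s$. At each order their coefficients are rational, have poles at most at the $z_j$, and take their unperturbed values at infinity. Equation (S2) gives

$$b_+=-N\kappa+2iNs\sum_{j\ \rm advanced}\frac{q_j}{z-z_j}+O(\hbar). \tag{S3}$$

*Absence of retarded poles:—*Halphen's theorem [15] concerns monic equations with rational coefficients that are bounded at infinity. If all solutions are meromorphic, there is a basis of rational functions times exponentials. The exponents are the characteristic roots at infinity, with their multiplicities.

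By (a) and (c), there are thus $N$ independent solutions $y$ with $w^sy=e^{i\kappa z}\times$ polynomial. Some bound on the degrees holds for uncountably many small $\hbar$. Linear algebra then provides a basis whose coefficients are meromorphic at $\hbar=0$.

Let $\tilde B$ be the monic operator of order $N$ that annihilates these $w^sy$. Write their Wronskian as $e^{iN\kappa z}Q(z;\hbar)$, normalized so that $Q(z;0)$ is a nonzero polynomial. The coefficients of $\tilde B$ are polynomials in $z$ divided by $Q$. The subleading one is $-N\kappa+iQ'/Q$.

The operator $w^{-s}\tilde Bw^s$ is a right factor of $\mathcal D$, or of $\varphi p\varphi^{-1}\mathcal D$ when $m=-1$. Modulo $\hbar$, $P$ commutes with functions of $z$. By Gauss's lemma, $\hbar^N\tilde B$ is then regular at $\hbar=0$ and reduces to a divisor of $P(P^2-1)^N$. Its subleading coefficient forces this divisor to be $(P-1)^N$. A right factor with this reduction is unique, so $\tilde B=B_+$.

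Comparison with Eq. (S3) yields

$$Q(z;0)\propto\prod_{j\ \rm advanced}(z-z_j)^{2Nsq_j}.$$

Hence, to all orders in $\hbar$, $B_+$ has poles only at advanced points. For $m=0$, the same argument applied to $\mathcal D^{\mathsf t}$ shows this for $A_+$. Using $e^{-i\kappa z}$ instead gives factors $A_-$ and $B_-$ with poles only at retarded points.

*The equation:—*Equating the two factorizations gives

$$A_+GB_+=A_-GB_-,\qquad G=w^{-s}p^mw^{-s}.$$

At each order in $\hbar$, partial fractions separate the $+$ unknowns from the $-$ unknowns, and each linear problem is injective. The solution is therefore unique, and each order is polynomial in the $q_j$. For $m=0$, transposition and uniqueness give $A_\pm=(-1)^NB_\pm^{\mathsf t}$. This proves Eq. (4) as a series in $\hbar$.

Finally, $w^{-s}pw^s=p-isw'/w$. The coefficient of $p^{2N+m-2}$ in $\mathcal D$ is therefore $2is\,b_+w'/w$, plus terms regular at retarded points, plus terms built from $w$ alone. Property (b) gives Eq. (14) at retarded points. Advanced points are treated in the same way with $B_-$.

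### III. From the series to the cumulants

*Moment equations:—*For retarded $z$, the reflection matrix $r=\mathcal M_{12}\mathcal M_{22}^{-1}$ satisfies $\|r\|\le1$ and

$$r'=2izr+v-rv^\dagger r,\qquad X'=-iNz+\operatorname{tr}v^\dagger r .$$

The advanced equations are the adjoints. Let $F$ be a monomial of degree $d_j$ in the entries of $r(z_j)$, and put $d=\sum_jd_j$. Let $\langle F\rangle_q$ be its reweighted average, kept to multilinear order in the $q_j$.

Averaging over a thin slice gives a hierarchy of Berezinskii type [16]:

$$\partial_L\langle F\rangle_q=2i\sum_j(\pm z_j)d_j\,\langle F\rangle_q+\hbar\big[\langle\mathcal LF\rangle_q-\langle\mathcal L1\rangle_q\langle F\rangle_q\big], \tag{S4}$$

$$\Lambda=-iN\sum_j(\pm z_j)q_j+\hbar\langle\mathcal L1\rangle_q .$$

The second-order differential operator $\mathcal L$ maps $F$ to monomials of degree at most $d+2$. Their coefficients are polynomial in the $q_j$ and have total size $O((d+1)^2)$.

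Iterating the stationary form of Eq. (S4) produces a series for $\Lambda$ with coefficients polynomial in the $q_j$. For positive integer $q_j$, the components of the evolved vector $\Omega$ span a closed finite subsystem. The series is then the Rayleigh-Schrödinger series of $\mathcal H$.

*A priori bound:—*Let all $|\operatorname{Im}z_j|\ge\eta>0$. The matrix $r$ is a causal response bounded by one. Removing the disorder farther than $\ell$ from $x$ changes this response only after a time $2\ell$. It therefore changes $r(x)$ by at most $2e^{-2\eta\ell}$.

Up to a deterministic term, each $X(z_j)$ is a sum of Itô integrals over unit intervals, and these have bounded moments. A joint cumulant of $F$ and such increments is thus $O((1+d)e^{-2\eta\ell})$ whenever their positions leave a gap $\ell$. Summing over positions shows that $\langle F\rangle_q$ converges as $L\to\infty$. Its multilinear coefficients are bounded by $C(1+d)$, uniformly in the $z_j$.

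*Borel summation:—*Put $z_j=\pm i\lambda\eta_j$, with $\eta_j>0$ and $\operatorname{Re}\lambda>1$. By scaling, the series in $\hbar$ is a series in $1/\lambda$.

Each iteration of Eq. (S4) raises the total degree by at most two. It multiplies the size of the coefficients by at most $Cd/|\lambda|$. With the a priori bound, the remainder after $l$ steps is at most $C^{l+1}l!\,|\lambda|^{-l}$, uniformly in the half-plane. By the Nevanlinna-Sokal theorem [17], each cumulant of order $n\ge2$ is the Laplace transform of the analytically continued Borel transform of its series.

For the other side of Eq. (12), superpose the solutions of Sec. I using

$$-\ln(E-z_j)=\text{const}+\int_0^\infty\frac{dt}{t}\,e^{\mp it(E-z_j)} .$$

The factors $1/t_j$ cancel against the numerators. The multilinear part of $b_\pm(z_n)$ becomes the integral of a piecewise rational kernel times $e^{-\lambda\tau}$, where $\tau=\sum_{j\le n}\eta_j|t_j|$.

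Use $\tau$ as a radial variable. The only time-dependent denominators are $\kappa+|t_J|$ and $2\kappa+|t_J|$. The angular integral is therefore analytic near $0\le\tau<\infty$ and polynomially bounded there.

Its Taylor expansion reproduces the series of Sec. II, because splitting by the sign of the frequency is the same as splitting into partial fractions. The two sides of Eq. (12), integrated over any interval of positive $\eta_n$, are thus Laplace transforms of the same function. Analyticity extends their equality to all $z_j$.

### IV. Three-level integrals

For $t_1,t_2>0$, all $Y^-_I$ with $I\neq\emptyset$ vanish, and $Y_j^+(k)=\oint R_j(k')/(k-k')$ with $R_j=R_{t_j}$. Equations (6)–(8) give $S_3=-\partial_ab_{12}$, where

$$b_{12}=\oint\frac{e_T\,G_{12}}{(k+T)^m}-\sum_{1\leftrightarrow2}\oint\frac{R_2(k_2)}{(k_2+T)^m}\Big[G_1(k_2+t_2)-(k_2+t_2)^m\oint\frac{R_1(k_1)}{T+k_1+k_2}\Big]. \tag{S5}$$

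This holds for every $N$.

In the thick limit, set $u=k/(k+t)$, $y=1-u$ and $\chi=y^2/tu$. Then $e_t=e^{a\chi}$ and $\chi\,dk=du/u$. On a small circle around $u=0$, define

$$[F]_t=\oint\frac{du}{2\pi iu}\,e_tF,\qquad\{F\}_t=[(1+u)F]_t,$$

where the measure is written explicitly. Then $[u^j]_t=e^{-c_t}I_j(c_t)$, which gives Eq. (9). It also gives

$$[1/y]=\tfrac12(1+S_2^{\rm U}),\qquad\{1\}=\{1/u\}=S_2^{\rm O},\qquad\{1/y\}=1 .$$

For functions of $u_1$ and $u_2$, the brackets act on both variables.

Let $\Delta=t_1y_2+t_2y_1$. Writing $T/\Delta=\int_0^\infty d\zeta\,e^{-\zeta\Delta/T}$ and $\rho^2=1+2\zeta/c$ gives

$$[u_1^iu_2^j\,T/\Delta]=\mathcal J[\rho^{-i-j}I_{ij}]. \tag{S6}$$

Direct substitution gives

$$\frac{(\chi_1+\chi_2)\,dk_1dk_2}{T+k_1+k_2}=\Big(\frac1{y_1}+\frac1{y_2}-1-\frac T\Delta\Big)\frac{du_1du_2}{u_1u_2}. \tag{S7}$$

*Unitary class:—*With $b(t)=\oint R_t$, Eq. (S5) reads

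$$b_{12}=b(T)-b(t_1)-b(t_2)+2\oint\!\!\oint\frac{e_{t_1}e_{t_2}}{T+k_1+k_2}.$$

Equations (S7) and (S6) then give Eq. (10).

*Orthogonal class:—*Here $\oint R_t/k=\{1/y\}=1$, which cancels the factor $(k_2+T)^{-1}$ in Eq. (S5):

$$b_{12}=2b(T)-b(t_1)-b(t_2)-\oint\!\!\oint\frac{R_1R_2}{T+k_1+k_2}\Big(\frac{k_2+t_2}{k_1}+\frac{k_1+t_1}{k_2}\Big).$$

The $a$-derivative of the double integral is the curly bracket of

$$\frac{T+t_2\chi_1/\chi_2+t_1\chi_2/\chi_1}{\Delta}=\Big(\frac1{u_1}+\frac1{u_2}\Big)\Big(\frac T\Delta-1\Big)+\sum_{1\leftrightarrow2}\frac{(t_2y_1-t_1y_2)\,u_2}{t_1u_1y_2^2}.$$

Since $\{y/u\}=0$ and $\{u/y\}=1-S_2^{\rm O}$, this bracket equals $Z-S_2^{\rm O}(t_1)-S_2^{\rm O}(t_2)$, where

$$Z=\{(u_1^{-1}+u_2^{-1})\,T/\Delta\}. \tag{S8}$$

Thus $S_3^{\rm O}=Z-2S_2^{\rm O}(T)$. By Eq. (S6), this is Eq. (11).

*Symplectic class:—*Let $E_t=\pm e^{-a/t}$. Subtracting the pole at the origin replaces $\oint R_tF$ by $\oint(1+1/u)e_tF-tE_tF(0)$. In particular, $\oint R_t/(k+t)=1-E_t$. The square bracket in Eq. (S5), multiplied by $k_2+T$, then becomes

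$$2+\frac{t_1E_{t_1}}{k_2+t_2}-\oint\frac{(1+u_1)\,e_{t_1}}{T+k_1+k_2}.$$

The $a$-derivative of the remaining double integral is $2S_2^{\rm O}(t_1)+2S_2^{\rm O}(t_2)-Z$, by Eq. (S7). For the single integrals we use

$$\partial_a\Big(t_2E_{t_2}\oint\frac{(1+u_1)\,e_{t_1}}{T+k_1}\Big)=E_{t_2}\Big(\Big\{1+\frac{t_2}{T-t_2u}\Big\}_{t_1}-1\Big).$$

Collecting terms gives

$$\begin{aligned}S_3^{\rm Sp\pm}={}&Z-S_2^{\rm O}(T)-\Big[\frac T{t_1+t_2u}+\frac T{t_2+t_1u}\Big]_T+\frac{T^2}{t_1t_2}\,e^{-c/2}\\&\pm\Big(\sum_{1\leftrightarrow2}e^{-c_2/2}\Big\{1+\frac{t_2}{T-t_2u}\Big\}_{t_1}-e^{-c_3/2}\Big).\end{aligned} \tag{S9}$$

Here $Z$ is the integral $\mathcal J[\cdots]$ in Eq. (11). Each remaining bracket is a convergent Bessel series, obtained by expanding in powers of $u$.
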